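\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fa}{F_{\alpha}}
\newcommand{\la}{\lambda}

\newtheorem{mthm}{Theorem}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{One inequality for a fully nonlinear fractional order equation
and a short proof of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen, Li and Li on the
radial symmetry of positive solutions of
$$\Fa u(x)\equiv C_{n,\alpha}\,PV\int_{\R^n}
\frac{G(u(x)-u(y))}{|x-y|^{n+\alpha}}\,dy=f(u(x))$$
in a ball and in the whole space. One pointwise inequality shows that the planes
for which the reflection inequality fails form a set that is both open and closed.
This settles both cases at once, and no strong maximum principle or limit of
minimum points is needed. The same inequality contains the {\em narrow region
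principle} and {\em decay at infinity}, and it leads to non-existence on a half
space.
\end{abstract}

\section{Introduction}

This paper concerns equations driven by the nonlocal operator
\begin{equation}
\Fa u(x)=C_{n,\alpha}\lim_{\epsilon\to0}\int_{\R^n\setminus B_\epsilon(x)}
\frac{G(u(x)-u(y))}{|x-y|^{n+\alpha}}\,dy,\qquad 0<\alpha<2,
\label{F}
\end{equation}
where $C_{n,\alpha}>0$ and
\begin{equation}
G\in C^1(\R),\qquad G(0)=0,\qquad G'\ge c_0>0.
\label{G}
\end{equation}
Equations are understood pointwise. Whenever $\Fa u(x)$ appears in a hypothesis,
the integrals in (\ref{F}) and their limit are assumed to exist. The choice
$G(t)=t$ gives the fractional Laplacian.

Chen, Li and Li \cite{CLL} proved radial symmetry for such equations by the direct
method of moving planes of \cite{CLY}. They establish a strong maximum principle, a
narrow region principle and a decay at infinity principle. With these they start
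the plane and then push it to its limiting position, first in the ball and again in
$\R^n$. For the fractional $p$-Laplacian, Chen and Li \cite{CL} later found a better
way to group the integrals, and replaced the narrow region principle by a boundary
estimate along a sequence of minimum points. The two-step scheme is also the one
presented in the recent survey \cite{CGL}. Our aim is to obtain symmetry directly
from one inequality.

We use the customary notation
$$T_\la=\{x_1=\la\},\qquad \Sigma_\la=\{x_1<\la\},\qquad
x^\la=(2\la-x_1,x_2,\dots,x_n),$$
$$u_\la(x)=u(x^\la),\qquad w_\la=u_\la-u.$$
Reflecting the variable in (\ref{F}) gives $\Fa u_\la(x)=\Fa u(x^\la)$. We measure
the two parts $w_\la^\pm=\max\{\pm w_\la,0\}$ in different ways:
$$M(\la)=\sup_{\Sigma_\la}w_\la^-,\qquad
N(\la)=\int_{\Sigma_\la}\frac{(\la-y_1)\,w_\la^+(y)}{(1+|y|)^{n+\alpha+2}}\,dy .$$

We begin with

\begin{mthm}[The Key Inequality]\label{key}
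Suppose that $x\in\Sigma_\la$ and $w_\la(x)=\min_{\Sigma_\la}w_\la=-m\le0$, and that
$\Fa u$ exists at $x$ and $x^\la$. Let $d=\la-x_1$. Then
\begin{equation}
\Fa u(x)-\Fa u(x^\la)\ge\kappa\left[\frac{m}{d^\alpha}
+\frac{d\,N(\la)}{(1+|x^\la|)^{n+\alpha+2}}\right],
\label{ki}
\end{equation}
where $\kappa>0$ depends only on $n$, $\alpha$ and $c_0$.
\end{mthm}

The maximum principles of \cite{CLL} for anti-symmetric functions can be read off
from (\ref{ki}). We record them, although we shall not use them.

\begin{mthm}[Maximum Principles]\label{mp}
Let $\Omega\subset\Sigma_\la$ be open, and suppose that
$$\Fa u_\la-\Fa u+c(x)w_\la\ge0\ \mbox{ in }\Omega,\qquad
w_\la\ge0\ \mbox{ in }\Sigma_\la\setminus\Omega.$$
\begin{enumerate}
\item[(a)] {\em (Decay at infinity.)} If $\liminf_{|x|\to\infty}|x|^\alpha c(x)\ge0$,
then any point where $w_\la$ attains a negative minimum over $\Omega$ satisfies
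$|x|\le R_0$. Here $R_0$ is independent of $w_\la$, and is uniform for $\la$ bounded
above.
\item[(b)] {\em (Narrow regions.)} Let $w_\la$ be lower semi-continuous on
$\bar\Omega$, with $\liminf_{|x|\to\infty}w_\la\ge0$ if $\Omega$ is unbounded. If
$\Omega\subset\{\la-\delta<x_1<\la\}$ and $c\ge-\kappa\delta^{-\alpha}$, or if
$c\ge0$, then $w_\la\ge0$ in $\Omega$.
\item[(c)] {\em (Strong form.)} If $w_\la\ge0$ in $\Omega$ with equality at some
point, then $w_\la=0$ almost everywhere in $\R^n$.
\end{enumerate}
\end{mthm}

The main result is the symmetry theorem, which consists of Theorems 4 and 5 of
\cite{CLL}.

\begin{mthm}[Radial Symmetry]\label{sym}
Let $u\in C(\R^n)$.
\begin{enumerate}
\item[(i)] Suppose that $f$ is Lipschitz continuous and
$$\Fa u=f(u),\ \ u>0\ \mbox{ in }B_1(0),\qquad u=0\ \mbox{ outside }B_1(0).$$
Then $u$ is radially symmetric, and strictly decreasing in $|x|$ in $B_1(0)$.
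\item[(ii)] Suppose that
$$\Fa u=g(u),\ \ u>0\ \mbox{ in }\R^n,\qquad
u(x)=o(|x|^{-\gamma})\ \mbox{ as }|x|\to\infty,$$
where $\gamma>0$, $g'(s)\le s^q$ for $s>0$, and $q\gamma\ge\alpha$. Then $u$ is
radially symmetric and strictly decreasing about some point.
\end{enumerate}
\end{mthm}

We do not need the $C^{1,1}_{loc}$ regularity assumed in \cite{CLL}. Continuity up to
$\partial B_1(0)$ is implicit there, entering through the semi-continuity of $w_\la$,
and is explicit in \cite[Theorem 5.1]{CGL}. It cannot simply be dropped, because
$(1-|x|^2)^{\alpha/2-1}$, extended by zero, is $\alpha$-harmonic in the ball and
increases with $|x|$ (see \cite{A}).

The idea of the proof is as follows. If $M(\la)>0$, then (\ref{ki}) and the equation
give $N(\la)\le CM(\la)$. Thus the negative part of $w_\la$ can shrink to zero only if
the positive part does too, and this happens only at a plane of symmetry. So the set
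where $M>0$ is open and closed in any interval free of such planes. This observation
replaces both of the usual steps. We never prove that $w_\la>0$ at a limiting plane,
split $\Sigma_\la$ into compact, narrow and distant parts, or follow a sequence of
minimum points. In the ball the argument even allows some H\"older continuous $f$
(Remark \ref{holder}).

Lastly, we treat the half space $\R^n_+=\{x_1>0\}$, as in \cite[Theorem 6]{CLL}.

\begin{mthm}[Non-existence]\label{half}
Let $u\in C(\R^n)\cap C^{1,1}_{loc}(\R^n_+)$ be nonnegative, with
$$\Fa u=h(u)\ \mbox{ in }\R^n_+,\qquad u=0\ \mbox{ outside }\R^n_+,\qquad
\lim_{|x|\to\infty}u(x)=0.$$
If $h$ is Lipschitz continuous on the range of $u$ and $h(0)=0$, then $u\equiv0$.
\end{mthm}

This is a supplement, and its proof is longer than the sketch in the arXiv version of
\cite{CLL}. We include it because that sketch appeals to decay at infinity, whose
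hypothesis on $c(x)$ is not supplied by the Lipschitz continuity of $h$. For
$G(t)=t$, stronger results are in \cite{BGQ} and \cite{CGW}. The limit $\alpha\to2$,
also computed in \cite{CLL}, is a separate matter that we do not revisit.

The ingredients of Theorem \ref{key} are known. Its first term is the key inequality
of \cite{CLL}, and the grouping in its proof is that of \cite[Theorem 2.2]{CL}. For
$G(t)=t$, a pointwise estimate with two such terms is due to Cheng, Huang and Li
\cite{CHL}, who applied it to moving planes; a spherical version is in \cite{LXYZ}.
Bounds for an integral of an anti-symmetric function also occur in weak Harnack
inequalities \cite{DTV} and in quantitative symmetry results \cite{SX}. Locating the
center as a centroid is a familiar device. Our contribution is the short passage from
(\ref{ki}) to Theorem \ref{sym} by comparing $M$ with $N$.

Section 2 contains the proofs of Theorems \ref{key} and \ref{mp}, and Section 3 those
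of Theorems \ref{sym} and \ref{half}. The main result needs only the proof of Theorem
\ref{key} and Section 3.1. None of the proofs relies on a cited result.

Other versions of moving planes for nonlocal operators can be found in \cite{FW},
\cite{JW} and \cite{LX}.

\section{The Key Inequality and Maximum Principles}

In this section we drop the index $\la$ from $w_\la$ and $\Sigma_\la$.
\medskip

{\bf Proof of Theorem \ref{key}.} Put $a=u(x)$ and $b=u(x^\la)=a-m$. For
$y\in\Sigma$, put
$$k=\frac1{|x-y|^{n+\alpha}},\qquad \tilde k=\frac1{|x^\la-y|^{n+\alpha}}.$$
We have $|x^\la-y|^2-|x-y|^2=4d(\la-y_1)$. The mean value theorem for
$t^{-(n+\alpha)/2}$ therefore gives
\begin{equation}
k-\tilde k\ge\frac{2(n+\alpha)\,d\,(\la-y_1)}{|x^\la-y|^{n+\alpha+2}}
\ge\frac{d\,(\la-y_1)}{[(1+|x^\la|)(1+|y|)]^{n+\alpha+2}}>0.
\label{ker}
\end{equation}

Fold the integrals for $\Fa u(x)$ and $\Fa u(x^\la)$ onto $\Sigma$ by reflection.
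Their difference becomes $C_{n,\alpha}\,PV\int_\Sigma I\,dy$, where, with $u$ and
$u_\la$ evaluated at $y$,
\begin{align*}
I&=[G(a-u)-G(b-u_\la)]\,k+[G(a-u_\la)-G(b-u)]\,\tilde k\\
&=[G(a-u)-G(b-u_\la)]\,(k-\tilde k)\\
&\qquad+[G(a-u)-G(b-u)]\,\tilde k+[G(a-u_\la)-G(b-u_\la)]\,\tilde k .
\end{align*}
In the last three brackets the arguments of $G$ differ by $w+m$, $m$ and $m$. These
are all nonnegative, so by (\ref{G}),
$$I\ge c_0(w+m)(k-\tilde k)+2c_0m\,\tilde k .$$
By scaling, $\int_\Sigma\tilde k\,dy=d^{-\alpha}\int_{\{z_1>1\}}|z|^{-n-\alpha}dz$.
Hence, for a suitable $\kappa>0$,
\begin{equation}
\Fa u(x)-\Fa u(x^\la)\ge\kappa\left[\frac m{d^\alpha}
+\int_\Sigma(w+m)(k-\tilde k)\,dy\right].
\label{ki2}
\end{equation}
Since $w+m\ge w^+$, (\ref{ki}) follows from (\ref{ker}) and (\ref{ki2}).
\hfill$\Box$
\medskip

{\bf Proof of Theorem \ref{mp}.} If $w$ attains a minimum $-m\le0$ at $x\in\Omega$,
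the left side of (\ref{ki}) is at most $-c(x)m$. When $m=0$ we get $N(\la)=0$, which
is (c). When $m>0$ we get
\begin{equation}
c(x)\le-\kappa d^{-\alpha}.
\label{cd}
\end{equation}
If $|x|\ge\la$, then $d\le2|x|$, so $|x|^\alpha c(x)\le-2^{-\alpha}\kappa$. This
proves (a). In (b), a negative infimum would be attained in $\Omega$, and (\ref{cd})
would contradict the lower bound on $c$. \hfill$\Box$

\begin{rem}
{\em The simple maximum principle \cite[Theorem 1]{CLL} involves no reflection and
keeps its one-line proof. At a negative global minimum $x$ of $u$, the integrand in
(\ref{F}) is nonpositive, and it is negative for large $|y|$. So $\Fa u(x)<0$.}
\end{rem}

\section{Applications--Radial Symmetry and Non-existence}

\subsection{Symmetry in a Ball and in the Whole Space}

{\bf Proof of Theorem \ref{sym}.} In case (i), let $\Omega=B_1(0)$ and
$\ell=L\chi_\Omega$, where $L$ is a Lipschitz constant of $f$. In case (ii), let
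$\Omega=\R^n$ and $\ell=u^q$. In both cases $\ell$ is bounded,
$|x|^\alpha\ell(x)\to0$ at infinity, and the equation gives
\begin{equation}
\Fa u(x)-\Fa u(z)\le\ell(x)\,(u(x)-u(z))\quad
\mbox{if }x,z\in\Omega,\ u(z)\le u(x).
\label{lip}
\end{equation}
Since $u$ is bounded and uniformly continuous, $M$ and $N$ are continuous in $\la$.

In case (ii), place the origin at the centroid of the bounded open set
$\{u>\frac12\max u\}$. Then in both cases every plane of symmetry of $u$ passes
through the origin, so
\begin{equation}
M(\la)+N(\la)>0\quad\mbox{for all }\la<0.
\label{ns}
\end{equation}

{\em Step 1. We show that $M(\la)=0$ for all $\la<0$.}

Suppose that $\la<0$ and $M(\la)>0$. As $w_\la$ vanishes on $T_\la$ and at infinity,
it attains the value $-M(\la)$ at some $x\in\Sigma_\la$. We have $u(x)>0$ and
$|x^\la|<|x|$, so $x$ and $x^\la$ lie in $\Omega$. By (\ref{ki}) and (\ref{lip}),
\begin{equation}
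\frac{\kappa M(\la)}{d^\alpha}+\frac{\kappa\,d\,N(\la)}{(1+|x|)^{n+\alpha+2}}
\le\ell(x)M(\la).
\label{main}
\end{equation}
The first term gives $\kappa\le\ell(x)d^\alpha\le\ell(x)|x|^\alpha$. Hence
$d\ge\delta$ and $|x|\le R$, with $\delta,R>0$ independent of $\la$. In particular
$\la>-R$. The second term now gives
$$N(\la)\le CM(\la),$$
with $C$ independent of $\la$. Conversely, by (\ref{ns}), this last inequality forces
$M(\la)>0$. Therefore
$$\{\la<0\mid M(\la)>0\}=\{\la<0\mid N(\la)\le CM(\la)\}.$$
The left side is open in $(-\infty,0)$ and the right side is closed there. The set
does not contain $-R$, so it is empty.
\medskip

{\em Step 2. We show that $u(x)<u(z)$ whenever $x,z\in\Omega$ and $|z|<|x|$.}

Step 1 applies in every direction, so we may let the $x_1$-axis point along $z-x$.
Then $x\in\Sigma_\la$ and $z=x^\la$, with $\la=(x_1+z_1)/2<0$. Since $M(\la)=0$, we
have $u(x)\le u(z)$. If equality held, (\ref{ki}) with $m=0$ and (\ref{lip}) would
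give $N(\la)=0$, contrary to (\ref{ns}).

By continuity, it follows that $u(x)=u(z)$ when $|x|=|z|$. \hfill$\Box$

\begin{rem}\label{holder}
{\em In case (i) it is enough that $f$ be H\"older continuous with exponent
$\beta>1/(1+\alpha)$. The right side of (\ref{main}) is then $LM^\beta$, and we can
take $R=1$. Multiplying the first term by the $\alpha$-th power of the second
eliminates $d$ and gives $N^\alpha\le CM^{\beta(1+\alpha)-1}$. The last exponent is
positive, so the proof continues as before.}
\end{rem}

\subsection{Non-existence on a Half Space}

Here the minimum points may escape along the boundary, so we compare $M$ with an
integral of $u$ taken near them. We write $y=(y_1,y')$.
\medskip

{\bf Proof of Theorem \ref{half}.} Let $L>0$ be a Lipschitz constant of $h$, and
suppose that $u\not\equiv0$. The continuous function $M$ vanishes for $\la\le0$. It
is positive for large $\la$, because $u\to0$ at infinity. Let
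$\la_0=\inf\{\la\mid M(\la)>0\}$. Then $M=0$ on $(-\infty,\la_0]$, so $u$ is
nondecreasing in $y_1$ for $y_1\le\la_0$.

There are arbitrarily small $\epsilon\in(0,1)$ such that $m=M(\la)>0$ for
$\la=\la_0+\epsilon$. The minimum $-m$ of $w=w_\la$ over $\Sigma_\la$ is attained at
a point $x$ with $0<x_1<\la$. After a translation along the boundary, $x'=0$. All
constants below are independent of $\epsilon$ and of this translation. Since
$\Fa u(x)-\Fa u(x^\la)\le Lm$, (\ref{ki}) and (\ref{ki2}) give
\begin{equation}
d\ge\delta:=(\kappa/L)^{1/\alpha},\qquad N(\la)\le Cm,\qquad
\int_{\Sigma_\la}(w+m)(k-\tilde k)\,dy\le Cm .
\label{h1}
\end{equation}
Let $Q=\{0<y_1<\la_0,\ |y'|<1\}$. For $\epsilon\le\delta/4$ we prove that
\begin{equation}
m\le C\epsilon\int_Qu\,dy\qquad\mbox{and}\qquad\int_Qu\,dy\le Cm .
\label{h2}
\end{equation}
These inequalities are incompatible for small $\epsilon$.
\medskip

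{\em Step 1. The first inequality in (\ref{h2}).}

If $r\le\min\{1,\delta/4\}$, then $k-\tilde k\ge\frac12r^{-n-\alpha}$ in $B_r(x)$.
So (\ref{h1}) gives $\int_{B_r(x)}(w+m)\,dy\le Cr^{n+\alpha}m$. Fix $r$ so small that
$Cr^{n+\alpha}\le\frac12|B_r|$. Then
$$\tfrac12|B_r|\,m\le\int_{B_r(x)}(-w)\,dy .$$
The ball $B_r(x)$ lies in $Z=\{y_1<\tau,\ |y'|<1\}$, where $\tau=\la_0-\delta/2>0$.
Since $y^\la=(y-2\epsilon e_1)^{\la_0}$ and $M(\la_0)=0$, we have
$$-w(y)\le u(y)-u(y-2\epsilon e_1)\quad\mbox{in }Z.$$
The right side is nonnegative by monotonicity. Using monotonicity once more,
$$\tfrac12|B_r|\,m\le\int_Z[u(y)-u(y-2\epsilon e_1)]\,dy
=\int_{Z\cap\{y_1>\tau-2\epsilon\}}u\,dy\le\frac{4\epsilon}{\delta}\int_Qu\,dy .$$

{\em Step 2. The second inequality in (\ref{h2}).}

We touch $u$ from below by a bump function, as in the usual proof of the nonlocal
weak Harnack inequality (see \cite{RS}). Let $P=(2\la_0+4)e_1$. The reflection of
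$B_1(P)$ in $T_\la$ lies in $\{y_1<-1\}$, where $w=u_\la$. Hence
$$\int_{B_1(P)}u\,dy\le CN(\la)\le Cm.$$
Fix $\varphi\in C_c^\infty(B_2(P))$ with $0\le\varphi\le1$ and $\varphi=1$ on
$B_1(P)$. Let $t\ge0$ be the largest number with $u\ge t\varphi$. Then $t\le Cm$,
$t\le\max u$, and $u(z)=t\varphi(z)$ at some $z$ in the support of $\varphi$. By
(\ref{G}),
$$G(u(z)-u(y))\le G(t\varphi(z)-t\varphi(y))-c_0(u-t\varphi)(y).$$
As $\varphi=0$ on $Q$, it follows that, for some $c_1>0$,
$$-Lt\le h(u(z))=\Fa u(z)\le\Fa(t\varphi)(z)-c_1\int_Qu\,dy .$$

It remains to check that $\Fa(t\varphi)(z)$ exists and is at most $Ct$. This needs
some care because $G$ is only $C^1$. Let $p=\nabla u(z)=t\nabla\varphi(z)$, so that
$|p|\le Ct\le C\max u$. For $|\zeta|\le1$, the quantities $G(u(z)-u(z+\zeta))$ and
$G(t\varphi(z)-t\varphi(z+\zeta))$ differ from $G(-p\cdot\zeta)$ by $O(|\zeta|^2)$,
the second by at most $Ct|\zeta|^2$. Since $\Fa u(z)$ exists, so do
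$$J=PV\int_{B_1(0)}\frac{G(-p\cdot\zeta)}{|\zeta|^{n+\alpha}}\,d\zeta$$
and $\Fa(t\varphi)(z)$, and $\Fa(t\varphi)(z)\le C(|J|+t)$. If $\alpha<1$ or $p=0$,
then clearly $|J|\le C|p|$. Otherwise, an orthogonal change of variables and scaling
give
$$J=|p|^\alpha j(|p|),\qquad
j(s)=PV\int_{B_s(0)}\frac{G(\zeta_1)}{|\zeta|^{n+\alpha}}\,d\zeta .$$
The function $j$ depends only on $G$, $n$ and $\alpha$. It exists for one $s>0$, so
it exists for all $s>0$ and is bounded on bounded intervals. As $\alpha\ge1$, we again
have $|J|\le C|p|\le Ct$. This proves (\ref{h2}) and the theorem. \hfill$\Box$

\end{document}
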